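# Optimal-Area Triangulation of Planar Point Sets Is NP-Hard

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of triangulating a planar point set so that the largest triangle is as small as possible, and the problem of making the smallest triangle as large as possible. Both can be solved in polynomial time for simple polygons. For point sets their complexity has remained open; the first is on the list of open problems in Edelsbrunner's *Geometry and Topology for Mesh Generation* (2001).

We prove that both problems are NP-hard, even for points in general position with polynomially bounded integer coordinates. Neither has a fully polynomial-time approximation scheme unless P = NP. Under the Exponential Time Hypothesis neither can be solved in time $2^{o(\sqrt n)}$, which is tight up to a logarithmic factor in the exponent.

The proof adapts the reference points that Arutyunova et al. (SoCG 2022) used for minimum-error triangulations. We start from the integer lattice, where all triangulations tie, and simulate reference points by moving a few lattice points slightly.

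## 1 Introduction

A triangulation used for interpolation or simulation should have well-shaped triangles of comparable size. A large triangle leaves part of the domain poorly resolved, and a tiny one causes numerical trouble. When the vertices are prescribed, it is therefore natural to minimize the largest area or to maximize the smallest one.

Many similar criteria can be optimized efficiently, among them the smallest angle, the largest angle, the longest edge and the smallest height. For area, efficient algorithms are known for polygons [13, 14], but none is known for point sets. Edelsbrunner [6] lists the min-max area triangulation as an open problem, and Vassilev [20] studies both versions. To our knowledge, no hardness result was known for either.

Our starting point is the proof by Arutyunova et al. [2] that minimum-error triangulation is NP-hard. They place *reference points* among a set of lattice points. Each reference point is a local test that only a short list of triangles can pass, and all other triangles are free. Tests interact because the alternatives of one cross the alternatives of another.

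The area problems have no reference points, and they test every triangle against the same threshold. We show that local tests can still be encoded in the positions of the points.

**Our contribution:**

- We prove that min-max area triangulation and max-min area triangulation are strongly NP-hard for points in general position, and that they have no fully polynomial-time approximation scheme unless P = NP.
- We prove that neither can be solved in time $2^{o(\sqrt n)}$ under the Exponential Time Hypothesis (ETH). A known algorithm gives the upper bound $2^{O(\sqrt n\log n)}$.
- We deduce that minimizing the ratio, or the difference, of the largest and the smallest area is NP-hard as well.

Section 2 defines the problems and Section 3 reviews earlier work. Section 4 describes the reduction, and Section 5 draws consequences from it. Section 6 lists what remains open. The proofs are in the appendices.

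## 2 The triangulation problems

Let $S\subset\mathbb R^2$ be a set of $n$ points. A *triangulation* of $S$ is an edge-to-edge subdivision of $\operatorname{conv}(S)$ into triangles with vertex set exactly $S$. The set is in *general position* if no three of its points are collinear. We write

$$A(p,q,r)=\det(q-p,\;r-p)$$

for twice the signed area of a triangle. The vertices of a triangle are listed counterclockwise.

The *min-max area triangulation problem* and the *max-min area triangulation problem* ask for triangulations $T$ of $S$ that attain

$$\operatorname{MinMax}(S)=\min_T\max_{\Delta\in T}A(\Delta)\qquad\text{and}\qquad \operatorname{MaxMin}(S)=\max_T\min_{\Delta\in T}A(\Delta).$$

The decision versions ask whether $\operatorname{MinMax}(S)\le\alpha$, or whether $\operatorname{MaxMin}(S)\ge\alpha$, for a given $\alpha$. For rational input both belong to NP.

## 3 Related works

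**Optimal triangulations:** The Delaunay triangulation maximizes the smallest angle. Polynomial-time algorithms also exist for minimizing the largest angle [8], minimizing the longest edge [7] and maximizing the smallest height [3]. Bern and Eppstein [4] survey the field.

**Area criteria:** Klincsek's dynamic program [14] solves both area problems for a simple polygon in $O(n^3)$ time. Keil and Vassilev [13] reduce this to $O(n^2\log n)$ for convex polygons. For point sets, Vassilev [20] gives approximations whose quality depends on bounds on the angles. The framework of Marx and Miltzmann [17] yields exact solutions in time $n^{O(\sqrt n)}$.

**Hardness results:** Lloyd [16] showed that it is NP-complete to decide whether a given set of segments contains a triangulation. NP-hardness is also known for minimum-weight triangulation [18], for maximizing the shortest edge [10], for minimum-error triangulation [2], and for most likely Delaunay triangulations of imprecise points [5].

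**Borrowed tools:** The plan of the reduction comes from [2]. Chains of crossing segments also carry the signals in [9, 10], and planarity comes from Lichtenstein [15]. We use three classical facts about lattices:

- The edges of a lattice triangulation are indexed by their midpoints, as in [1].
- The Chinese remainder theorem can hide lattice points from one another, as in [11].
- A parabola modulo a prime has no three collinear points, an observation of Erdős [19].

## 4 Optimal-area triangulation is NP-hard

**Theorem 1.** *The decision versions of min-max area triangulation and max-min area triangulation are NP-complete, even for $n$ points in general position with integer coordinates of absolute value $O(n^3)$. There is a constant $\kappa>0$ such that neither problem can be approximated within a factor $1+\kappa/n$ in polynomial time unless P = NP.*

Consider all lattice points of a large triangle. By Pick's theorem, every triangle in every triangulation of these points has the same area. If we move some points slightly, the first-order change in area decides which triangles meet the threshold.

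Triangles without a moved vertex are unaffected, so a moved point acts as a local test. A long thin triangle could, however, join two moved points whose effects cancel. We prevent this, where it matters, by choosing the points so that another lattice point lies between them.

We need two gadgets. The *rod gadget* forces a long edge in one of two opposite directions. The *clause gadget* can be triangulated unless three such edges point at it.

### 4.1 Notation and local properties

A *unit triangle* is a lattice triangle with $A=1$. It contains no lattice points besides its vertices. In particular its edge vectors are *primitive*, that is, they have coprime coordinates.

For an integer $N\ge2$, let $P$ be the set of lattice points in the triangle with corners

$$(N,0),\qquad(1-N,\,N),\qquad(0,\,1-N).$$

The sides of this triangle are primitive, and $n=|P|=\Theta(N^2)$. Every triangulation of $P$ consists of $2n-5$ unit triangles. We set

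$$\lambda=13N,\qquad K=5\lambda .$$

A *displacement* is a map $\xi\colon P\to\mathbb Z^2$ with $\|\xi(p)\|_\infty\le4K$ for all $p$. The *excess* of a triangle is the derivative of $A$ in the direction $\xi$:

$$\operatorname{exc}(p,q,r)=\det(\xi(p),q-r)+\det(\xi(q),r-p)+\det(\xi(r),p-q).\tag{1}$$

We call the three terms the *contributions* of $p$, $q$ and $r$. A triangulation of $P$ is *admissible* if each of its triangles has excess less than $K$.

Moving the points along $\xi$ turns admissibility into an upper bound on areas. Moving them along $-\xi$ turns it into a lower bound.

**Lemma 2.** *Given $P$ and $\xi$, one can compute in polynomial time positive integers $L$ and $R=1000K^2L$, and two sets $S^+,S^-$ of $n$ points in general position with integer coordinates of absolute value $O(n^3)$, with the following properties.*

*(a) If $P$ has an admissible triangulation, then*

$$\operatorname{MinMax}(S^+)\le R^2+RL\,(K-\tfrac34),\qquad \operatorname{MaxMin}(S^-)\ge R^2-RL\,(K-\tfrac34).$$

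*(b) Otherwise*

$$\operatorname{MinMax}(S^+)\ge R^2+RL\,(K-\tfrac14),\qquad \operatorname{MaxMin}(S^-)\le R^2-RL\,(K-\tfrac14).$$

It therefore suffices to encode a formula in $\xi$. We do this through a problem on segments. Let

$$u_1=(1,0),\qquad u_2=(0,1),\qquad u_3=(-1,-1).$$

A *rod of type $i$* is a segment parallel to $u_i$ with lattice endpoints and a marked interior lattice point, its *pivot*. The pivot divides the rod into two closed *arms*. A *layout* consists of finitely many rods and *clause points*, subject to two conditions.

- **(L1)** Each clause point is an endpoint of three rods, which leave it in the directions $u_1,u_2,u_3$. It lies on no other rod.
- **(L2)** Two rods are disjoint, or meet only in a clause point, or *cross* in a single point that is neither an endpoint nor a pivot of either rod.

A *selection* chooses one arm of every rod. It is *valid* if no two chosen arms cross and no clause point lies on three chosen arms.

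**Lemma 3.** *Given a 3SAT formula with $m$ clauses, one can compute in polynomial time a layout with coordinates of absolute value $O(m)$ that has a valid selection if and only if the formula is satisfiable.*

### 4.2 The gadgets

Both gadgets are built from the points $a_i,b_i,t_i$ and the vectors $d_i,z_i$ below. Indices are taken modulo 3. The last column gives the affine function $\ell_i(v)=\det(v-b_i,d_i)$.

| $i$ | $a_i$ | $b_i$ | $t_i$ | $d_i$ | $z_i$ | $\ell_i(x,y)$ |
|---|---|---|---|---|---|---|
| 1 | $(0,0)$ | $(1,-1)$ | $(2,-1)$ | $(-4,1)$ | $(1,0)$ | $x+4y+3$ |
| 2 | $(1,0)$ | $(1,1)$ | $(0,2)$ | $(3,-4)$ | $(-1,1)$ | $7-4x-3y$ |
| 3 | $(0,1)$ | $(-1,1)$ | $(-1,0)$ | $(1,3)$ | $(0,-1)$ | $3x-y+4$ |

```
 y =  2      .    t2     .     .
 y =  1     b3    a3    b2     .
 y =  0     t3    a1    a2     .
 y = -1      .     .    b1    t1
       x =  -1     0     1     2
```

*Figure 1: The neighbourhood of a clause.*

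The map $\rho(x,y)=(1-x-y,\;x)$ preserves the lattice and signed areas. It takes each row of the table to the next, acting on vectors by its linear part. We have

$$d_1+d_2+d_3=0,\qquad \det(d_i,d_{i+1})=13,\qquad \det(z_i,d_i)=1.$$

The function $\ell_1$ takes the values

$$3,4,7\ \text{ on } a_1,a_2,a_3;\qquad 0,8,6\ \text{ on } b_1,b_2,b_3;\qquad 1,11,2\ \text{ on } t_1,t_2,t_3.\tag{2}$$

Let $M_0=2\cdot3\cdot5\cdot7\cdot11\cdot17$.

**Lemma 4.** *There are points $w_i=b_i+k_id_i$, with integers $k_i\ge0$, such that every vector $w_i-a_j$, and every vector $w_i-w_j$ with $i\ne j$, is divisible by some prime factor of $M_0$.*

Fix such points. We call $a_i,\,b_i,\,t_i,\,w_i,\,w_i\pm d_i,\,w_i-z_i$ the *base points*. Let $C$ bound their Euclidean norms and all values $|\ell_j|$ on them. Fix a multiple $M$ of $M_0$ with $M>2C$. Both $C$ and $M$ are absolute constants.

Let $\Phi$ be the linear map with $\Phi(u_i)=Md_i$. The endpoints and pivots of a layout are its *anchors*. We choose $N$ so large that $v+\Phi(g)$ lies in the interior of $\operatorname{conv}(P)$ for every base point $v$ and every anchor $g$.

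The **rod gadget** of a rod $J$ of type $i$, with pivot $h$ and endpoints $g,g'$, displaces four points:

| name | position | $\xi$ |
|---|---|---|
| *hub* | $w=w_i+\Phi(h)$ | $-Kd_i$ |
| *foot* | $w-z_i$ | $z_i$ |
| two *tips* | $t_i+\Phi(g)$ and $t_i+\Phi(g')$ | $-z_i$ |

The *level* of a point $v$ is $\ell_J(v)=\ell_i(v-\Phi(h))$. This value does not change if $h$ is replaced by another point of $J$. The hub has level $0$, the foot has level $-1$, and the tips have level $1$. Each tip belongs to one arm.

The **clause gadget** of a clause point $c$ displaces three *corners* away from their centroid:

$$\xi\big(a_i+\Phi(c)\big)=\lambda\,\big(3a_i-(1,1)\big),\qquad i=1,2,3 .$$

At all other points $\xi=0$.

The displacement of a hub $w$ stretches the segment from $w$ to $w+d_i$. Every admissible triangulation turns out to contain this segment, and the apex of an incident triangle must be displaced towards it.

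**Lemma 5.** *Let $T$ be admissible, and let $J$ be a rod of type $i$ with hub $w$. Then $T$ contains a triangle $(w,v,w+d_i)$ in which $v$ has level $1$ and does not lie strictly between the two tips.*

Thus $v$ lies at or beyond one of the tips, and we say that $T$ *selects* the arm of that tip. The next two lemmas show that this selection is valid.

**Lemma 6.** *An admissible triangulation does not select two crossing arms.*

**Lemma 7.** *An admissible triangulation does not select all three arms at a clause point.*

Conversely, a valid selection tells us how to triangulate around all hubs and corners. The remaining triangles can be chosen arbitrarily.

**Lemma 8.** *If the layout has a valid selection, then $P$ has an admissible triangulation.*

Appendix A proves these lemmas and derives Theorem 1.

## 5 Exact algorithms and other criteria

The following is the special case of the theorem on annotated triangulations in [17] in which all annotations are empty.

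**Theorem 9 (from [17]).** *Given $n$ points in general position and a list of empty triangles spanned by them, the triangulations that use only listed triangles can be counted in time $n^{O(\sqrt n)}$.*

Our reduction uses only $O(m^2)$ points for a formula with $m$ clauses, so this running time cannot be improved by much.

**Corollary 10.** *The values $\operatorname{MinMax}(S)$ and $\operatorname{MaxMin}(S)$ of $n$ points in general position can be computed with $2^{O(\sqrt n\log n)}$ arithmetic operations. Unless ETH fails, neither can be computed in time $2^{o(\sqrt n)}$, even for integer coordinates of absolute value $O(n^3)$.*

One additional point can fix the smallest area in the relevant triangulations. This gives hardness for two-sided measures of uniformity.

**Corollary 11.** *It is strongly NP-hard to find a triangulation of a point set in general position that minimizes the ratio of the largest to the smallest area. The same holds for their difference.*

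Both corollaries are proved in Appendix B.

## 6 Conclusion

We have shown that min-max area and max-min area triangulation are strongly NP-hard, and that under ETH the known subexponential algorithm is nearly optimal for them.

The gap in our reduction tends to $1$, so we do not exclude a polynomial-time approximation scheme. The reduction also uses triangles of slightly different areas, so it does not determine the complexity of finding a triangulation in which all areas are exactly equal. Both questions seem worth further study.

## References

1. E. E. Anclin. An upper bound for the number of planar lattice triangulations. *J. Combin. Theory Ser. A* 103, 2003.
2. A. Arutyunova, A. Driemel, J.-H. Haunert, H. Haverkort, J. Kusche, E. Langetepe, P. Mayer, P. Mutzel, H. Röglin. Minimum-error triangulations for sea surface reconstruction. *SoCG*, 2022. arXiv:2203.07325.
3. M. Bern, H. Edelsbrunner, D. Eppstein, S. Mitchell, T. S. Tan. Edge insertion for optimal triangulations. *Discrete Comput. Geom.* 10, 1993.
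4. M. Bern, D. Eppstein. Mesh generation and optimal triangulation. In *Computing in Euclidean Geometry*, 2nd ed., World Scientific, 1995.
5. P. M. M. de Castro. Finding most likely Delaunay triangulations of imprecise points is NP-hard. arXiv:2611.35020, 2026.
6. H. Edelsbrunner. *Geometry and Topology for Mesh Generation*. Cambridge University Press, 2001.
7. H. Edelsbrunner, T. S. Tan. A quadratic time algorithm for the minmax length triangulation. *SIAM J. Comput.* 22, 1993.
8. H. Edelsbrunner, T. S. Tan, R. Waupotitsch. An $O(n^2\log n)$ time algorithm for the minmax angle triangulation. *SIAM J. Sci. Stat. Comput.* 13, 1992.
9. D. Eppstein. Counting polygon triangulations is hard. *Discrete Comput. Geom.* 64, 2020.
10. S. P. Fekete. The complexity of MaxMin length triangulation. arXiv:1208.0202, 2012.
11. F. Herzog, B. M. Stewart. Patterns of visible and nonvisible lattice points. *Amer. Math. Monthly* 78, 1971.
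12. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.
13. J. M. Keil, T. S. Vassilev. Algorithms for optimal area triangulations of a convex polygon. *Comput. Geom.* 35, 2006.
14. G. T. Klincsek. Minimal triangulations of polygonal domains. *Ann. Discrete Math.* 9, 1980.
15. D. Lichtenstein. Planar formulae and their uses. *SIAM J. Comput.* 11, 1982.
16. E. L. Lloyd. On triangulations of a set of points in the plane. *FOCS*, 1977.
17. D. Marx, T. Miltzow. Peeling and nibbling the cactus: subexponential-time algorithms for counting triangulations and related problems. *SoCG*, 2016. Full version: arXiv:1603.07340.
18. W. Mulzer, G. Rote. Minimum-weight triangulation is NP-hard. *J. ACM* 55, 2008.
19. K. F. Roth. On a problem of Heilbronn. *J. London Math. Soc.* 26, 1951.
20. T. S. Vassilev. *Optimal Area Triangulation*. PhD thesis, University of Saskatchewan, 2005.

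## A Deferred constructions and proofs for Section 4

### A.1 The perturbed lattice

**Observation 12.** *Suppose that the oriented boundaries of some nondegenerate counterclockwise triangles sum to the counterclockwise boundary of a triangle $H$. Then these triangles cover $H$ exactly and have disjoint interiors.*

Indeed, the number of triangles containing a generic point equals the winding number of the boundary of $H$ around that point.

**Proof of Lemma 2.** Write $P=\{p_0,\dots,p_{n-1}\}$ and choose a prime $Q$ with $n\le Q\le2n$. Put

$$\gamma(p_j)=(j,\;j^2\bmod Q),\qquad L=100QN,\qquad R=1000K^2L .$$

Define

$$\pi^\pm(p)=Rp\pm L\,\xi(p)+\gamma(p),\qquad S^\pm=\pi^\pm(P).$$

The coordinates are $O(RN)=O(n^3)$ in absolute value. Modulo $Q$ we have $\pi^\pm(p_j)\equiv(j,j^2)$. Hence the value of $A$ on the images of three distinct points $p_i,p_j,p_k$ is congruent to $(j-i)(k-i)(k-j)\not\equiv0$. So each of $S^\pm$ consists of $n$ points in general position.

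*Areas.* Let $\Delta$ be any ordered triple from $P$. Expanding the determinant gives

$$A(\pi^\pm\Delta)=R^2A(\Delta)\pm RL\operatorname{exc}(\Delta)+E,\qquad |E|<RL/4.\tag{3}$$

To see the bound, note that $E$ has two parts.

- The first is $R$ times expression (1) with $\gamma$ in place of $\xi$. Its absolute value is at most $12QNR=0.12\,RL$.
- The second is the value of $A$ on the three vectors $\pm L\xi(p)+\gamma(p)$, $p\in\Delta$. These lie in a square of side $10KL$, so its absolute value is at most $100K^2L^2=0.1\,RL$.

Since $|\operatorname{exc}(\Delta)|\le48KN$ and $N\le K$, we also have

$$|A(\pi^\pm\Delta)-R^2A(\Delta)|<R^2/10.\tag{4}$$

In particular, non-collinear triples keep their orientation. So $\operatorname{conv}(S^\pm)$ is the triangle spanned by the images of the three corners, and every triangulation of $S^\pm$ has $2n-5$ triangles.

*(a)* Let $T$ be admissible. By (4), Observation 12 and general position, $\pi^\pm(T)$ is a triangulation of $S^\pm$. Excesses are integers, so every triangle of $T$ has excess at most $K-1$. Now (3) gives both bounds.

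*(b)* We prove the contrapositive. Suppose that some triangulation of $S^+$ has $A<R^2+RL(K-\frac14)$ on all its triangles, or that some triangulation of $S^-$ has $A>R^2-RL(K-\frac14)$ on all its triangles. Let $T$ be the corresponding set of $2n-5$ ordered triples from $P$.

Since $RLK<R^2/10$, inequality (4) gives $A(\Delta)\le1$ for all $\Delta\in T$ in the first case, and $A(\Delta)\ge1$ for all $\Delta\in T$ in the second.

The signed values $A(\Delta)$ sum to twice the area of $\operatorname{conv}(P)$, because interior edges cancel. This sum is $2n-5$. Hence $A(\Delta)=1$ for every $\Delta\in T$ in both cases.

By Observation 12 these unit triangles tile $\operatorname{conv}(P)$. They contain no lattice points besides their vertices, so they form a triangulation of $P$. Finally, (3) gives $\operatorname{exc}(\Delta)<K$ for all $\Delta\in T$. ∎

### A.2 The layout

**Proof of Lemma 3.** We may assume that every clause has two or three literals on distinct variables.

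*A planar formula on a small grid.* Give every variable its own horizontal line and place the clauses side by side below these lines. Join each clause to the lines of its variables by separate vertical legs. This drawing fits on an $O(m)\times O(m)$ grid.

Place copies of each variable at unit intervals along its line and its legs. Tie neighbouring copies $v,v'$ by the clauses $(\neg v\vee v')$ and $(v\vee\neg v')$. Each original clause uses the nearest copies on its legs.

At every crossing, insert Lichtenstein's crossover [15] instead. This is a fixed formula with clauses of size two or three and a planar incidence graph. Four of its variables $p,q,p',q'$ lie on the outer face in this order. An assignment to them extends to a satisfying assignment exactly when $p=p'$ and $q=q'$.

The new formula is planar, and it is satisfiable exactly when the original one is. We may assume that each variable occurs at least twice, since we can tie it to a further copy.

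Now replace each variable with $k$ occurrences by variables $v_1,\dots,v_k$, one for each occurrence in cyclic order. Add the clauses $(\neg v_j\vee v_{j+1})$, with indices modulo $k$. This preserves planarity and satisfiability. Every variable now occurs three times, and with both signs.

The incidence graph has maximum degree three, and each grid cell contains one of finitely many possible pieces of the drawing. After refining the grid by a constant factor, we may therefore draw all edges as internally disjoint axis-parallel lattice paths.

*Rods.* After another constant refinement, we redraw the neighbourhood of each vertex.

- A variable becomes a horizontal rod whose arms stand for its two values. Each of its three paths starts vertically from an interior point of the arm that makes the corresponding literal false. The starting points are distinct. The two paths on the same arm can be placed in either order, so both cyclic orders of the paths can be realized.
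- A clause of size three becomes a clause point. Its paths leave it in the directions $u_1,u_2,u_3$.
- At a clause of size two we join the two paths into one.

Refine once more by a factor of 10. Turn each maximal straight piece of a path into a rod, with its midpoint as pivot. Prolong it by one lattice step at each end that is not a clause point.

Consecutive rods of a path now cross, and a rod at a variable end crosses the intended arm. Pieces that were disjoint stay disjoint. Hence (L1) and (L2) hold, and the coordinates are $O(m)$.

*Correctness.* Direct each path away from a variable at which it starts. Each of its rods then has a backward and a forward arm. The first backward arm crosses the variable arm that makes the starting literal false. Each forward arm except the last crosses the next backward arm.

A valid selection assigns values to the variables. If the starting literal of a path is false, then all rods of the path must choose their forward arms. So three false literals in a clause put three chosen arms on its clause point. Two false literals in a clause of size two produce a crossing at the far end of its path. The assignment therefore satisfies every clause.

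Conversely, take a satisfying assignment and choose the corresponding variable arms. On each path, choose all backward arms if its starting literal is true, and all forward arms otherwise. This selection is valid. ∎

### A.3 Analysis of the gadgets

**Proof of Lemma 4.** Suppose that $v$ is a lattice point and that a prime $q$ divides $\ell_i(v)$. Then $v-\ell_i(v)z_i$ lies on the line $\ell_i=0$ and is congruent to $v$ modulo $q$. The lattice points on this line are $b_i+\mathbb Zd_i$. So we can ensure $w_i\equiv v\pmod q$ by prescribing $k_i$ modulo $q$.

By (2) and symmetry, $\ell_i$ takes the values $3,4,7$ on $a_i,a_{i+1},a_{i+2}$. We require

$$w_i\equiv a_i\pmod3,\qquad w_i\equiv a_{i+1}\pmod2,\qquad w_i\equiv a_{i+2}\pmod7 .$$

Let $(q_1,q_2,q_3)=(5,11,17)$. The linear parts of $\ell_i$ and $\ell_{i+1}$ have determinant $13$. Hence there is a lattice point $v_i$ at which both functions vanish modulo $q_i$. We require $w_i\equiv w_{i+1}\equiv v_i\pmod{q_i}$.

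Each $k_i$ is now prescribed modulo five distinct primes, and the Chinese remainder theorem provides a nonnegative solution. ∎

We call hubs and corners *heavy*, and tips and feet *light*. An *object* of the layout is an arm or an anchor.

**Lemma 13.** *The construction has the following properties.*

1. *The images under $\Phi$ of two disjoint objects are more than $2C$ apart.*
2. *No point is displaced twice. If $w$ is a hub of type $i$, then $w\pm d_i$ are not displaced.*
3. *No displaced point lies strictly between the two tips of a rod.*
4. *No triangulation of $P$ joins a hub to another heavy point.*
5. *The total contribution of the light vertices of a triangle has absolute value less than $\lambda$.*

**Proof.** (1) Objects are unions of vertices and edges of the triangular grid with directions $u_1,u_2,u_3$. So disjoint objects are at least $1/\sqrt2$ apart. The matrix with columns $d_1,d_2$ has smallest singular value at least $13/\sqrt{42}>2$. Hence the images are more than $M>2C$ apart.

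(2) Each point in question is a base point translated by $\Phi(g)$ for an anchor $g$. By (1), points from different anchors are different. By (L1) and (L2), the points displaced at one anchor are a hub and its foot, or a single tip, or the three tips and three corners of a clause. These are distinct, and the foot $w-z_i$ is not $w\pm d_i$.

(3) The segment between the tips of $J$ lies within distance $C$ of $\Phi(J)$. By (1), a displaced point on it comes from an anchor on $J$. By (L1) and (L2), this anchor is the pivot or an endpoint of $J$.

The points displaced at the pivot have levels $0$ and $-1$. At an endpoint, the displaced points other than the tip of $J$ have levels in $\{2,3,4,7,11\}$, by the values (2) in Section 4.2. None of these levels is $1$.

(4) Anchors are mapped into $M_0\mathbb Z^2$. Together with Lemma 4, this shows that the difference between a hub and any other heavy point is divisible by a prime. But edge vectors are primitive.

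(5) A light vertex has $\|\xi\|_\infty=1$, so it contributes at most $4N$ in absolute value. The total is at most $12N<\lambda$. ∎

**Proof of Lemma 5.** Write $d=d_i$. In a triangle $(w,q,r)$ the hub contributes

$$\det(-Kd,\;q-r)=K\big(\ell_J(q)-\ell_J(r)\big).\tag{5}$$

Suppose that no edge of $T$ leaves $w$ in direction $d$. Since $w$ is an interior vertex, this direction points into the interior of a triangle $(w,q,r)$ of $T$. Then $\ell_J(q)\ge1$ and $\ell_J(r)\le-1$, so the hub contributes at least $2K$.

By Lemma 13(4), neither $q$ nor $r$ is heavy. By Lemma 13(5), the excess is more than $2K-\lambda>K$, a contradiction.

Since $d$ is primitive, $T$ therefore contains the edge from $w$ to $w+d$. Let $(w,v,w+d)$ be the incident triangle on the side $\ell_J>0$. It is a unit triangle, so $\ell_J(v)=1$.

By (5) the hub contributes exactly $K$ to this triangle, and $w+d$ contributes nothing. As the excess is less than $K$, the point $v$ must be displaced. Lemma 13(3) completes the proof. ∎

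We call the edge $wv$ the *signal edge* of $J$. It lies in the strip $\Sigma_J=\{0\le\ell_J\le1\}$.

**Proof of Lemma 6.** Suppose that the selected arms of $J$ and $J'$ cross at $o$. Let $i$ and $j$ be the types of these rods. The point $o$ is a lattice point. The pivot of $J$ and the endpoint of its selected arm are $o+ku_i$ and $o+k'u_i$, where $k$ and $k'$ are nonzero integers of opposite signs.

For every base point $p$ and every integer $k$ we have

$$\ell_{J'}\big(p+\Phi(o+ku_i)\big)=\ell_j(p)+kM\det(d_i,d_j).$$

Here $|\ell_j(p)|\le C$ and $\det(d_i,d_j)=\pm13$. So the hub and the selected tip of $J$ lie strictly on opposite sides of $\Sigma_{J'}$. Points beyond the tip lie on the same side as the tip.

Hence the signal edge of $J$ passes from one side of $\Sigma_{J'}$ to the other while staying in $\Sigma_J$. The same holds with $J$ and $J'$ exchanged. The two signal edges therefore cross in the parallelogram $\Sigma_J\cap\Sigma_{J'}$, which is impossible in a triangulation. ∎

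**Proof of Lemma 7.** Suppose that $T$ selects all three arms at $c$, and translate so that $\Phi(c)=0$. The rod of type $i$ leaves $c$ in direction $u_i$. So its signal edge $e_i$ joins

$$b_i+\mu_id_i\quad\text{to}\quad t_i-\nu_id_i,\qquad\text{where }\mu_i\ge2\text{ and }\nu_i\ge0.\tag{6}$$

We show that three edges of this form force the edge $a_1a_2$. The form (6) is invariant under $\rho$, so they also force $a_2a_3$ and $a_3a_1$. Then $T$ contains the triangle $(a_1,a_2,a_3)$. Each corner contributes $2\lambda$ to it, so its excess is $6\lambda>K$, a contradiction.

By (6), the endpoints of $e_1$ and $e_3$ satisfy the following bounds.

| edge | endpoint with $\ell_i=0$ | endpoint with $\ell_i=1$ |
|---|---|---|
| $e_1$ | $y\ge1$ | $y\le-1$ |
| $e_3$ | $y\ge7$ | $y\le0$ |

Let $o=(\frac12,0)$. The only points of $\frac12\mathbb Z^2$ in a unit triangle are its vertices and the midpoints of its edges. Hence $o$ is the midpoint of an edge $f$ of $T$.

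The values of $x+y$ at the two endpoints of $f$ are integers with sum $1$. So one endpoint $q=(q_x,q_y)$ has $q_x+q_y\le0$. On the whole segment $oq$ we then have $x+y\le\frac12$.

**Case 1:** $q_y\le-1$. Then

$$\ell_1(q)=(q_x+q_y)+3q_y+3\le0,\qquad \ell_1(o)=\tfrac72 .$$

The segment $oq$ meets the line $\ell_1=0$ at a point with $y\le0$. It meets the line $\ell_1=1$ at a point with $3y=-2-(x+y)\ge-\frac52$, so with $y>-1$. Thus $oq$ and $e_1$ meet these two parallel lines in opposite orders. They cross, a contradiction.

**Case 2:** $q_y\ge1$. Then

$$\ell_3(q)=3(q_x+q_y)-4q_y+4\le0,\qquad \ell_3(o)=\tfrac{11}2 .$$

The segment $oq$ meets the line $\ell_3=1$ at a point with $y>0$. It meets the line $\ell_3=0$ at a point with $4y=4+3(x+y)\le\frac{11}2$, so with $y<7$. Thus it crosses $e_3$, a contradiction.

**Case 3:** $q_y=0$. Then $f$ is horizontal and primitive, so $f=a_1a_2$, as required. ∎

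**Proof of Lemma 8.** Fix a valid selection. We prescribe a *patch* of unit triangles for every chosen arm and every clause point.

*Arm patches.* Let $w$ be the hub of a rod of type $i$, let $s$ be its foot, and let $t$ be the tip of its chosen arm. Write $d=d_i$. The patch consists of four unit triangles that surround $w$. Their excesses follow from (1), (5) and $\det(z_i,d_i)=1$.

| triangle | $(w,t,w+d)$ | $(w,w+d,s)$ | $(w,s,w-d)$ | $(w,w-d,t)$ |
|---|---|---|---|---|
| excess | $K-1$ | $K-1$ | $-K-1$ | $-K-1$ |

*Clause patches.* Translate so that $\Phi(c)=0$. Some arm at $c$ is not chosen. We describe the patch when this arm has type 1; otherwise we apply $\rho$ or $\rho^2$ to the patch.

The eight unit triangles below triangulate the convex quadrilateral $t_3b_1t_1t_2$, which has $a_1,a_2,a_3$ in its interior. Next to each triangle we give the total contribution of the corners.

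| triangle | contribution | triangle | contribution |
|---|---|---|---|
| $(t_3,b_1,a_1)$ | $-3\lambda$ | $(t_1,t_2,a_2)$ | $-4\lambda$ |
| $(a_1,b_1,a_3)$ | $4\lambda$ | $(a_2,t_2,a_3)$ | $2\lambda$ |
| $(b_1,a_2,a_3)$ | $4\lambda$ | $(t_2,t_3,a_3)$ | $-4\lambda$ |
| $(b_1,t_1,a_2)$ | $-\lambda$ | $(a_3,t_3,a_1)$ | $2\lambda$ |

The corner displacements are symmetric under $\rho$, so the same values hold for the rotated patches. No other vertex of the patch is heavy. By Lemma 13(5), every excess is less than $4\lambda+\lambda=K$.

*The patches have disjoint interiors.* Each patch lies within distance $C$ of the image under $\Phi$ of its arm or clause point. By Lemma 13(1), patches of disjoint objects are disjoint. Chosen arms do not cross, so only two situations remain. Both occur at a clause point, which we again translate to the origin.

- *Two chosen arms.* By symmetry, let their types be 1 and 3. The first patch lies in $\ell_1\le1$. The second has the vertices $t_3$, $w$, $w\pm d_3$ and $w-z_3$, where $w=b_3+\mu d_3$ with $\mu\ge2$. We have $\ell_1(t_3)=2$ and $\ell_1(w)=6+13\mu$. The other three values differ from $\ell_1(w)$ by at most $13$. So the second patch lies in $\ell_1\ge2$.
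- *A chosen arm and the clause patch.* By symmetry, let the arm have type 1. The clause patch is then the convex hull of $t_1,t_2,t_3$ and one of $b_2,b_3$. By (2) it lies in $\ell_1\ge1$, while the arm patch lies in $\ell_1\le1$.

*Completion.* The prescribed edges are primitive and do not cross, so they extend to a triangulation $T$ of $P$. The prescribed triangles contain no further lattice points, so they are triangles of $T$.

Every heavy point lies in the interior of a patch. Hence no other triangle of $T$ has a heavy vertex, and by Lemma 13(5) each has excess less than $\lambda$. Thus $T$ is admissible. ∎

### A.4 The reduction

**Proof of Theorem 1.** Given a 3SAT formula with $m$ clauses, construct the layout of Lemma 3. The triangle $\operatorname{conv}(P)$ contains a disk of radius $\Omega(N)$ around the origin, and $C$ and $M$ are constants. So we can take $N=O(m)$, which gives

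$$n=O(m^2).\tag{7}$$

Define $\xi$ as in Section 4.2. It is well defined by Lemma 13(2), and $\|\xi\|_\infty\le4K$.

By Lemmas 5–8, the set $P$ has an admissible triangulation exactly when the layout has a valid selection. By Lemma 3, this happens exactly when the formula is satisfiable.

Lemma 2 now gives NP-hardness of both decision problems, with the thresholds $R^2\pm RL(K-\frac12)$. Both problems belong to NP.

For each problem, the bounds in (a) and (b) of Lemma 2 differ by $RL/2$ and lie between $0$ and $2R^2$. Their ratio is therefore more than

$$1+\frac{L}{4R}=1+\frac1{4000K^2}.$$

Since $K^2=O(n)$, this proves the statement on approximation. ∎

## B Deferred proofs for Section 5

**Proof of Corollary 10.** Each optimum is the value of $A$ on one of $O(n^3)$ triangles. For each candidate value, apply Theorem 9 to the empty triangles that meet it. The further assumption in [17] that no four points are cocircular can be met by a small perturbation. We make it after the list is fixed, keeping all orientations.

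By (7), an algorithm with running time $2^{o(\sqrt n)}$ would decide 3SAT in time $2^{o(m)}$. By the sparsification lemma [12], this contradicts ETH. ∎

**Proof of Corollary 11.** Let $S=S^+$ be the set from the proof of Theorem 1. Let $v_1,v_2,v_3$ be the corners of its convex hull in counterclockwise order, and let $W$ bound the absolute values of its coordinates. Put

$$\eta=\frac1{9W^2},\qquad v'=v_1+\eta(v_2-v_3),\qquad \delta=\eta\,A(v_1,v_2,v_3)<1 .$$

The convex hull of $S'=S\cup\{v'\}$ is the trapezoid $v_1v'v_2v_3$.

Replacing $v_1$ by $v'$ in a triple from $S$ changes $A$ by at most $8W^2\eta<1$. It therefore preserves the orientation of the triple. No other point lies on the line $v_1v'$, so $S'$ is in general position.

An optimal triangulation of $S$, together with the triangle $(v_1,v',v_2)$, is a triangulation of $S'$. Its largest value of $A$ is $\operatorname{MinMax}(S)$ and its smallest is $\delta$.

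Conversely, take any triangulation of $S'$. Its triangle on the hull edge $v_1v'$ has $A\le\delta$, because no point is farther from the line $v_1v'$ than $v_2$. Delete this triangle and replace $v'$ by $v_1$ in all the others. By Observation 12 and general position, the result is a triangulation of $S$. So the triangulation of $S'$ contains a triangle with $A>\operatorname{MinMax}(S)-1$.

Hence the optimal ratio multiplied by $\delta$, and the optimal difference of the values of $A$ increased by $\delta$, both lie in the interval

$$\big(\operatorname{MinMax}(S)-1,\ \operatorname{MinMax}(S)\big].$$

Either optimum thus determines the integer $\operatorname{MinMax}(S)$. Scaling $S'$ by $9W^2$ gives integer coordinates of polynomial size. ∎
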